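\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\tc}{\tau_{\rm cov}}
\newcommand{\tr}{\tau_{\rm rank}}
\newcommand{\tl}{\tau_{\rm lat}}
\newcommand{\mn}{\medskip\noindent}

\title{On the inclusion matrices of a random hypergraph}
\author{Claude}
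\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $s$-inclusion matrix of an $r$-uniform hypergraph on $[n]$ records which $s$-sets lie in which edges. For it to have full column rank, there must be at least $\binom ns$ edges and every $s$-set must lie in one of them. We show that for fixed $s$ and any $r=r(n)$ with $s<r\le n/2$, w.h.p.\ the random hypergraph process reaches full rank at the first step at which both conditions hold. For fixed $r$ this proves a conjecture of Grosu, Person and Szab\'o, and for growing $r$ it locates the threshold for nonsingularity of a square inclusion matrix. We also prove a version over the integers.
\end{abstract}

\maketitle

\section{Introduction}

The central result of this paper is Theorem~\ref{Trank}. We lead up to it with some definitions and history.

Fix $s\ge1$ and let $r=r(n)$ satisfy $s<r\le n/2$. Set
\[
V=[n],\qquad \cK=\tbinom Vr,\qquad N=\tbinom ns,\qquad K=\tbinom rs .
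\]
For an $r$-graph $G$ on $V$ (repeated edges are allowed), the \emph{inclusion matrix} $M(G)$ has a row for each edge $E$ and a column for each $s$-set $S$, the corresponding entry being $1$ if $S\sub E$ and $0$ otherwise. Call $G$ \emph{full} if $M(G)$ has rank $N$ over $\Q$. Many uses of these matrices in design theory and extremal set theory rest on the following theorem of Gottlieb \cite{Got}.

\begin{thm}\label{TGot}
The complete $r$-graph $\cK$ is full.
\end{thm}

We are interested in how much of $\cK$ is really needed:
\begin{quote}
\emph{how many random edges does it take to make a full $r$-graph?}
\end{quote}
In other words, how many of the sums $\sum_{S\sub E}f(S)$, with $E$ random, determine an unknown weighting $f$ of the $s$-sets? A full $G$ must obviously satisfy
\begin{itemize}
\item[(i)] $G$ has at least $N$ edges;
\item[(ii)] each $s$-set is contained in an edge of $G$.
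\end{itemize}

Grosu, Person and Szab\'o \cite{GPS} considered this question for the binomial random $r$-graph $H_r(n,\pi)$ with $r$ fixed. They bounded the threshold for fullness by $O(\log^2n/n^{r-s})$, asked for its precise value, and predicted that it matches the lower bound:

\begin{conj}\label{CGPS}
For fixed $r>s\ge1$, the threshold for $H_r(n,\pi)$ to be full is the threshold for {\rm(ii)}.
\end{conj}

\noindent
(A general matroid sampling theorem of Karger \cite{Kar} implies that $O(N\log N)$ random edges suffice. This is the right order for fixed $r$, but it does not give the constant, and it is the wrong order when $r\to\infty$.)

Most related work concerns $s=1$, where $M(G)$ is a matrix with $r$ ones in each row. For fixed $r$ see Cooper, Frieze and Pegden \cite{CFP}, who work over $\F_2$, and Vojnovi\'c and Wang \cite{VW}. For the square case, Nguyen \cite{Ngu} proved that the matrix is nonsingular w.h.p.\footnote{That is, with probability tending to $1$ as $n\to\infty$.} when $r=n/2$, and Ferber, Kwan and Sauermann \cite{FKS} extended this to $r\ge(1+\eps)\log n$, as conjectured in \cite{AP}. For $s\ge2$ the closest results we know are of two kinds. First, Luh \cite{Luh}, answering a question of Baldi and Vershynin \cite{BV}, recently showed that fixed tensor powers of uniform points of $\{\pm1\}^n$ are w.h.p.\ linearly independent up to the exact dimension of their span. This is a dense setting, analogous to $r=n/2$. Second, the \emph{signed} version of the case $r=s+1$ is homological connectivity of the Linial--Meshulam complex \cite{LM}, for which the hitting time is known over $\Z$ by work of \L uczak and Peled \cite{LP} and Newman and Paquette \cite{NP}.

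We show that (i) and (ii) are the only obstructions, for every $s$ and across the whole range of $r$. Let $E_1,E_2,\ldots$ be independent uniform members of $\cK$ and $G_m=(E_1,\dots,E_m)$. Write $\tc$ and $\tr$ for the least $m$ for which $G_m$, respectively, satisfies (ii) and is full.

\begin{thm}\label{Trank}
For any fixed $s\ge1$ and any $r=r(n)$ with $s<r\le n/2$, w.h.p.
\[
\tr=\max\{N,\tc\}.
\]
\end{thm}

There is also a version over the integers. Let $\Lambda(G)\sub\Z^N$ be the lattice generated by the rows of $M(G)$. The lattice $\Lambda(\cK)$ is described by the divisibility conditions of design theory (see Theorem~\ref{TGJW}). If $\Lambda(G)=\Lambda(\cK)$, then every signed design can be realized using only edges of $G$, and $M(G)$ has the same rank as $M(\cK)$ over every field. Let $\tl$ be the least $m$ with $\Lambda(G_m)=\Lambda(\cK)$, so that $\tl\ge\tr$.

\begin{thm}\label{Tlat}
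For $s,r$ as in Theorem~\ref{Trank} and any fixed $\eps>0$, w.h.p.
\[
\tl\le\max\{(1+\eps)N,\tc\}.
\]
\end{thm}

\noindent
Deleting repeated edges turns $(E_i)$ into a uniform ordering of $\cK$. Since our properties are increasing, both theorems hold for that process as well.

\mn\emph{Thresholds.}
Typically $\tc\approx N\log N/K$, so the two terms in Theorem~\ref{Trank} change places at $K\approx\log N$. In particular w.h.p.\ $\tl=\tr=\tc$ if $K\le(1-\Omega(1))\log N$. For fixed $r$ we get a precise form of Conjecture~\ref{CGPS}.

\begin{cor}\label{Cfixed}
Fix $r>s\ge1$ and $x\in\mathbb R$, and let $H=H_r(n,\pi)$ with $\pi\binom{n-s}{r-s}=\log\binom ns+x$. Then $\pr(H\text{ is full})$ and $\pr(\Lambda(H)=\Lambda(\cK))$ both tend to $\exp[-e^{-x}]$. Thus both properties have the sharp threshold $s\,(r-s)!\log n/n^{r-s}$.
\end{cor}

For square matrices the threshold is at $r\sim(s\cdot s!\log n)^{1/s}$:

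\begin{cor}\label{Csquare}
For $s,r$ as in Theorem~\ref{Trank},
\[
\pr(M(G_N)\text{ is nonsingular})=\exp[-Ne^{-K}]+o(1).
\]
\end{cor}

\mn\textbf{\emph{Outline.}}
Section~\ref{SMain} restates the problem in terms of polynomials and reduces the theorems to three main points, Lemmas~\ref{Llight}--\ref{Lall}. Section~\ref{STools} collects tools, and Section~\ref{SCor} derives the corollaries. Section~\ref{SCar} contains the main new ingredient, a description of the polynomials that vanish on most of $\cK$, and Section~\ref{SLight} uses it to prove Lemma~\ref{Llight}. Lemma~\ref{Lrat} is proved in Sections~\ref{SRat} and \ref{SInd}, and Lemma~\ref{Lall} in Section~\ref{SAll}.

The overall plan is to pass to the orthogonal complement, represent a hypothetical obstruction as economically as possible, and treat small and large obstructions separately. This plan goes back to \cite{LM}, and is the one followed for spans of subgraphs of $G_{n,p}$ by DeMarco, Hamm and Kahn \cite{DHK} and Dubroff and Kahn \cite{DK}. Other debts are noted where they occur.

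\mn\textbf{\emph{Usage.}}
A \emph{field} is $\Q$ or $\F_\ell$ with $\ell$ prime. We use $E$ for a uniform member of $\cK$ unless it is otherwise specified, and set
\[
p=r/n,\qquad q=K/N,\qquad \tau=\max\{N,\tc\}.
\]
For a family $\cT$ of sets, $\langle\cT\rangle$ is the family of sets containing a member of $\cT$. We write $(a)_j=a(a-1)\cdots(a-j+1)$ and $\log=\ln$. Implied constants may depend on $s$ and other fixed parameters, but never on $r$ or the field. We take $n$ to be large, and omit roundings that do not matter.

\section{Main points for the proofs of Theorems~\ref{Trank} and \ref{Tlat}}\label{SMain}

\subsection{Polynomial basics}

For $A\sub V$ let $x^A$ be the function on $\cK$ with $x^A(E)=1$ if $A\sub E$ and $x^A(E)=0$ otherwise. For $|T|=t\le d\le r$,
\begin{equation}\label{homog}
\sum\{x^S:S\supseteq T,\ |S|=d\}=\tbinom{r-t}{d-t}x^T .
\end{equation}
Let $\cP_d(\F)$ be the $\F$-span of the functions $x^A$ with $|A|\le d$, and $\cP(\F)=\cP_s(\F)$. For $\phi\in\cP_d(\F)$ set
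\[
\rho(\phi)=\pr(\phi(E)\ne0).
\]
Our basic objects are the spaces
\[
\cN_m(\F)=\{\phi\in\cP(\F):\phi(E_1)=\cdots=\phi(E_m)=0\},
\]
which decrease with $m$.

Let $\hat M$ be the integer matrix whose rows are the vectors $\hat E=(x^A(E):|A|\le s)$, for $E\in\cK$. By \eqref{homog} and Theorem~\ref{TGot}, the $x^S$ with $|S|=s$ form a basis of $\cP(\Q)$. So $\hat M$ has rank $N$ over $\Q$, and $\dim\cP(\F)\le N$ for every $\F$. Each row of $\hat M$ has $R:=\sum_{t\le s}\binom rt\le2^sK$ ones, whence
\begin{equation}\label{minors}
\text{each $D\times D$ minor of $\hat M$ has absolute value at most $R^D$.}
\end{equation}

\begin{prop}\label{Pdual}
{\rm(a)} $G_m$ is full iff $\cN_m(\Q)=0$.

{\rm(b)} If $\cN_m(\F)=0$ for every field $\F$, then $\Lambda(G_m)=\Lambda(\cK)$.
\end{prop}

\begin{proof}
Part (a) is immediate. For (b), let $\hat\Lambda$ be the lattice generated by the rows of $\hat M$. Any integer vector $z$ in its rational span satisfies $\sum_{S\supseteq T,|S|=s}z(S)=\binom{r-t}{s-t}z(T)$ whenever $|T|=t\le s$. So by Theorem~\ref{TGJW}(a) below, $z$ agrees on $s$-sets with a member of $\hat\Lambda$, and the same relations show that it equals this member. Thus $\hat\Lambda$ is a direct summand of the ambient integer lattice.

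If $\Lambda(G_m)\ne\Lambda(\cK)$, then $\hat E_1,\dots,\hat E_m$ generate a proper subgroup of $\hat\Lambda$, so they are annihilated by a nonzero homomorphism from $\hat\Lambda$ to some $\F_\ell$. This extends to the ambient lattice, and so gives a nonzero member of $\cN_m(\F_\ell)$.
\end{proof}

\subsection{Structure of the proof}

We sort the potential members of $\cN_m$ by the size of $\rho$. Condition (ii) matters only for those with $\rho$ small, which are the subject of the first main point.

\begin{lem}\label{Llight}
There is a $c=c(s)>0$ such that w.h.p., for every field $\F$, each nonzero $\phi\in\cN_\tau(\F)$ has $\rho(\phi)\ge c$.
\end{lem}

The other two main points dispose of the remaining $\phi$'s. The first of them is what allows us to stop at exactly $N$ edges.

\begin{lem}\label{Lrat}
If $r\to\infty$ and $c>0$ is fixed, then w.h.p.\ each $\phi\in\cN_N(\Q)$ has $\rho(\phi)<c$.
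\end{lem}

\begin{lem}\label{Lall}
Fix $c,\eps>0$. Suppose that $m=(2+8/c)N$, or that $r\to\infty$ and $m=(1+\eps)N$. Then w.h.p., for every field $\F$, each $\phi\in\cN_m(\F)$ has $\rho(\phi)<c$.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{Trank} and \ref{Tlat}]
We always have $\tl\ge\tr\ge\tau$. Passing to subsequences, we may assume that $r$ is constant or $r\to\infty$. Let $c$ be as in Lemma~\ref{Llight}.

If $r$ is constant, then w.h.p.\ $\tau=\tc\ge(2+8/c)N$ (see \eqref{window}). So Lemmas~\ref{Llight} and \ref{Lall} say that w.h.p.\ $\cN_\tau(\F)=0$ for all $\F$.

If $r\to\infty$, then w.h.p.\ $\cN_\tau(\Q)=0$ by Lemmas~\ref{Llight} and \ref{Lrat}. By Lemmas~\ref{Llight} and \ref{Lall}, w.h.p.\ $\cN_m(\F)=0$ for all $\F$ when $m=\max\{(1+\eps)N,\tc\}$. In each case Proposition~\ref{Pdual} finishes the proof.
\end{proof}

\section{Tools}\label{STools}

\subsection{Octahedra}

An \emph{octahedron} of order $d$ is a pair $(a,b)$ of $d$-tuples of vertices, with all $2d$ entries distinct. Its \emph{pairs} are the ordered pairs $(a_j,b_j)$. For $J\sub[d]$ let $[a,b]_J$ be the tuple whose $j$th entry is $a_j$ if $j\in J$ and $b_j$ otherwise. Where convenient we regard tuples as sets. Let $O_{a,b}$ be the function on $d$-sets that takes the value $(-1)^{d-|J|}$ at $[a,b]_J$, for each $J$, and is $0$ elsewhere. For a function $f$ on $d$-sets, put
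\[
\partial f(a,b)=\langle f,O_{a,b}\rangle ,
\]
where $\langle\cdot,\cdot\rangle$ is the standard bilinear form.

The next theorem is due to Graver and Jurkat \cite{GJ} and Wilson \cite{W73}; see also \cite{W90} for (a) and \cite{GLL} for (b).

\begin{thm}\label{TGJW}
{\rm(a)} Let $0\le t<k$, $|X|\ge k+t$ and $z:\binom Xt\to\Z$. There is a $y:\binom Xk\to\Z$ with $\sum_{A\supseteq T}y(A)=z(T)$ for all $T\in\binom Xt$ iff, for each $I\sub X$ of size $i\le t$, $\sum_{T\supseteq I}z(T)$ is divisible by $\binom{k-i}{t-i}$.

{\rm(b)} If $|X|\ge2d$ and $y:\binom Xd\to\Z$ has $\sum_{A\supseteq T}y(A)=0$ for all $T\in\binom X{d-1}$, then $y$ is an integer combination of functions $O_{a,b}$ with $a,b\sub X$.
\end{thm}

Octahedra arise for us through the following standard way of generating $E$, used for instance in \cite{FKS}. Let $(u_1,v_1),\dots,(u_r,v_r)$ be a uniform sequence of $r$ disjoint ordered pairs of vertices (the \emph{pairing}), and let $\xi$ be uniform in $\{0,1\}^r$. Then
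\[
E=\{u_i:\xi_i=1\}\cup\{v_i:\xi_i=0\}
\]
is uniform in $\cK$. Given the pairing, any $\phi=\sum_{|A|\le d}f(A)x^A$ becomes a multilinear polynomial in $\xi$ of degree at most $d$, and for $|I|=d$,
\begin{equation}\label{coef}
\text{the coefficient of $\textstyle\prod_{i\in I}\xi_i$ is $\partial f(u_I,v_I)$,}
\end{equation}
where $u_I=(u_i:i\in I)$ and similarly for $v_I$.

\subsection{Zeros of polynomials}

Recall that, over any field, a nonzero multilinear polynomial of degree at most $d$ is nonzero on at least a $2^{-d}$-fraction of $\{0,1\}^r$. We need a counterpart on $\cK$. It is well known; see \cite{ABSS} for sharper bounds.

\begin{prop}\label{Pdist}
If $d\le r\le n-d$, then any nonzero $\phi\in\cP_d(\F)$ is nonzero on at least $\binom{n-2d}{r-d}$ members of $\cK$.
\end{prop}

\begin{proof}
This is clear for constant $\phi$. Otherwise there are distinct vertices $u,v$ for which $\psi(E')=\phi(E'\cup\{u\})-\phi(E'\cup\{v\})$ is a nonzero function on $\binom{V\sm\{u,v\}}{r-1}$. It has degree at most $d-1$, and $\phi$ has at least as many nonzero values as $\psi$, so we are done by induction.
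\end{proof}

We also use the polynomial Littlewood--Offord inequality of Razborov and Viola \cite{RV}; see also \cite[Theorem 1.3]{MNV}. (Passing from signs to $\{0,1\}$-variables just rescales the top coefficients.)

\begin{thm}\label{TLO}
Let $P$ be a real multilinear polynomial of degree $d\ge1$, and suppose $k$ pairwise disjoint monomials of degree $d$ have nonzero coefficients in $P$. Then for uniform $\xi\in\{0,1\}^r$,
\[
\pr(P(\xi)=0)=O\big(k^{-1/(d2^{d+1})}\big).
\]
\end{thm}

\subsection{Covering}

For distinct $s$-sets $S,S'$ we have $\pr(S\sub E)=q$ and $\pr(S\cup S'\sub E)\le qp$. So for a family $X$ of $k$ $s$-sets,
\begin{equation}\label{onetwo}
\pr(\text{$E$ contains exactly one member of $X$})\ge kq(1-kp),\qquad
\pr(\text{$E$ contains two or more})\le k^2qp .
\end{equation}

\begin{prop}\label{Pcov}
If $K>3\log N$ then w.h.p.\ $\tc\le N$. If $K\le3\log N$ and $mq=\log N+x+o(1)$ with $x$ fixed, then $\pr(\tc\le m)\to\exp[-e^{-x}]$.
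\end{prop}

\begin{proof}
The first statement holds because $N(1-q)^N\le N^{-2}$. For the second, $r\le K$ gives $p=O(\log n/n)$. By \eqref{onetwo}, the $k$th factorial moment of the number of $s$-sets lying in no edge of $G_m$ is $(N)_k(1-kq(1-O(p)))^m\to e^{-kx}$. So this number is asymptotically Poisson with mean $e^{-x}$.
\end{proof}

Set $\omega=\log\log\log n$ and
\[
m_-=\lfloor(\log N-\omega)/q\rfloor,\qquad m_+=\lfloor2\log N/q\rfloor,\qquad m_0=\max\{N,m_-\}.
\]
By Proposition~\ref{Pcov},
\begin{equation}\label{window}
\text{if $K\le3\log N$, then w.h.p.\ $m_-\le\tc\le m_+$.}
\end{equation}
Since $m_0=N$ when $K>3\log N$, we have in all cases
\begin{equation}\label{m0}
\text{w.h.p.\ $\tau\ge m_0$,}\qquad\text{and}\qquad m_0q\ge\max\{K,(1-o(1))\log N\}.
\end{equation}

\subsection{Eliminating a subspace}

The next proposition replaces a union bound over the members of a subspace. Both of its parts adapt arguments from \cite{HKP,NP}.

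\begin{prop}\label{Psub}
Let $\alpha\in(0,1)$ and $\beta>0$.

{\rm(a)} For a subspace $W$ of $\cP(\F)$ of dimension at most $D$,
\[
\pr\big(\exists\,\phi\in W\cap\cN_m(\F):\rho(\phi)\ge\beta\big)\le\alpha^{-D}e^{-(1-\alpha)\beta m}.
\]

{\rm(b)} Let $\mathcal A$ be a family of at most $D$ sets, each of size at most $s$. The probability that, for some field $\F$, some $\F$-combination $\phi$ of $\{x^A:A\in\mathcal A\}$ lies in $\cN_m(\F)$ and has $\rho(\phi)\ge\beta$ is at most $(R/\alpha)^De^{-(1-\alpha)\beta m}$.
\end{prop}

\begin{proof}
(a) Let $X_i=\alpha^{-\dim(W\cap\cN_i(\F))}$ if $W\cap\cN_i(\F)$ contains a $\phi$ with $\rho(\phi)\ge\beta$, and $X_i=0$ otherwise. Always $X_{i+1}\le X_i$. If $X_i\neq0$, then with conditional probability at least $\beta$ the edge $E_{i+1}$ lowers the dimension, so that $X_{i+1}\le\alpha X_i$. Hence $\E X_m\le\alpha^{-D}e^{-(1-\alpha)\beta m}$, while $X_m\ge1$ on the event in question.

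(b) Consider the submatrix of $\hat M$ with columns $\mathcal A$. The zero sets of the combinations $\phi$ over $\F$ are among the flats of the row matroid of this submatrix over $\F$, and over $\Q$ every flat is such a zero set. By \eqref{minors}, the matroid over $\F_\ell$ is the matroid over $\Q$ when $\ell>R^D$. So we need only apply (a) to $\Q$ and the $\F_\ell$ with $\ell\le R^D$, which is at most $R^D$ fields.
\end{proof}

\section{Two easy consequences}\label{SCor}

\begin{proof}[Proof of Corollary~\ref{Cfixed}]
If $m$ is Poisson with mean $-\binom nr\log(1-\pi)$, independent of the $E_i$'s, then the set of edges of $G_m$ is distributed as $H$. Here $q\,\E m=\log N+x+o(1)$ and $mq$ has variance $o(1)$. So w.h.p.\ $mq=\log N+x+o(1)$, and in particular $m>2N$. Theorems~\ref{Trank} and \ref{Tlat} then say that each of the two probabilities is $\pr(\tc\le m)+o(1)$, and Proposition~\ref{Pcov} applies.
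\end{proof}

\begin{proof}[Proof of Corollary~\ref{Csquare}]
By Theorem~\ref{Trank} the probability is $\pr(\tc\le N)+o(1)$. Since $Nq=K$, the formula follows from Proposition~\ref{Pcov} and monotonicity, on passing to subsequences along which $K-\log N$ has a limit in $[-\infty,\infty]$.
\end{proof}

\section{Carriers}\label{SCar}

A family $\cT$ of sets of size at most $d$ \emph{carries} $\phi\in\cP_d(\F)$ if $\phi$ is a linear combination of functions $x^A$ with $|A|\le d$ and $A\in\langle\cT\rangle$. The \emph{weight} of $\cT$ is
\[
w(\cT)=\sum_{T\in\cT}p^{|T|}.
\]
Clearly $\rho(\phi)\le w(\cT)$ if $\cT$ carries $\phi$. Our first goal is a converse. What matters is that it is uniform in $r$ and $\F$.

\begin{lem}\label{Lcar}
For any $d\ge0$ and $\eps>0$ there is a $\delta\in(0,1/2)$ with the following property. For all $n,r$ with $\max\{d,1\}\le r\le\delta n$ and every field $\F$, each $\phi\in\cP_d(\F)$ with $\rho(\phi)<\delta$ has a carrier of weight less than $\eps$.
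\end{lem}

\noindent\emph{Preview.}
Because of \eqref{homog}, the coefficients of $\phi$ can be far from sparse even when $\phi=0$, so we must find a good representation. The octahedral sums of the top coefficients do not depend on the representation. We first show that few of them are nonzero, and then use this to sparsify the top coefficients at the cost of terms of lower degree. The first step prunes a hypergraph to one with bounded degrees, a device used in a similar spirit in \cite{DFH}.

\begin{proof}
If $d=0$ then $\phi=0$. So let $d\ge1$; implied constants in this proof depend only on $d$. Note that $n\ge1/\delta$ is as large as we like. It is enough to show that for any $\eta\in(0,1)$, if $\delta$ is small enough, then
\begin{equation}\label{reduce}
\text{there is a $\phi_1\in\cP_d(\F)$ with a carrier of weight $O(\eta)$ and $\phi-\phi_1\in\cP_{d-1}(\F)$.}
\end{equation}
For then $\rho(\phi-\phi_1)<\delta+O(\eta)$, and for small $\eta$ and $\delta$ we may apply induction, with $\eps/2$, to $\phi-\phi_1$.

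Write $\phi=\sum_{|A|\le d}f(A)x^A$. For a $d$-tuple $b$ of distinct vertices, let $Y_b$ be the family of $d$-sets disjoint from $b$ that have an ordering $a$ with $\partial f(a,b)\ne0$.

\mn\emph{Step 1: there are $b$ and a family $\cT$ of sets of size at most $d$ with $Y_b\sub\langle\cT\rangle$ and $w(\cT)\le2^d\eta$.}

For each $b$ let $Y'_b\sub Y_b$ be maximal subject to the condition that each $T$ with $1\le|T|\le d$ lies in at most $\lceil p^{|T|-d}\rceil$ members of $Y'_b$. Let $\cT_b$ consist of the $T$'s for which this bound is attained. Then $Y'_b\sub\cT_b$, and maximality gives $Y_b\sub\langle\cT_b\rangle$. Also
\[
w(\cT_b)\le p^d\sum_{T}|\{S\in Y'_b:S\supseteq T\}|\le2^dp^d|Y'_b| .
\]
So we are done unless $|Y'_b|>\eta p^{-d}$ for every $b$, which we now assume.

For each $b$ and $S\in Y'_b$ choose an ordering $a$ of $S$ with $\partial f(a,b)\ne0$, and let $\cO$ be the resulting set of octahedra $(a,b)$. Put $\sigma=p/n$ and $\mu=|\cO|\sigma^d$, so that $\mu=\Omega(\eta)$. Let $Z$ be the number of members of $\cO$ all of whose pairs appear in the random pairing. Any $j\le2d$ disjoint ordered pairs all appear with probability $(r)_j/(n)_{2j}$. This is $O(\sigma^j)$, and it is $\Theta(\sigma^d)$ when $j=d$. Thus $\E Z=\Theta(\mu)$.

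Given a member of $\cO$ and $t\in[d]$, the number of $(a',b')\in\cO$ sharing exactly $t$ pairs with it is $O(n^{d-t}p^{t-d})=O(\sigma^{t-d})$. Indeed, there are $O(n^{d-t})$ ways to choose the shared pairs and $b'$, and then $a'$ is determined by a member of $Y'_{b'}$ containing $t$ specified vertices. Hence
\[
\E Z^2=O\Big(\mu^2+|\cO|\sum_{t=1}^d\sigma^{t-d}\sigma^{2d-t}\Big)=O(\mu^2+\mu),
\]
and $\pr(Z>0)\ge(\E Z)^2/\E Z^2=\Omega(\eta)$. But when $Z>0$, \eqref{coef} says that $\phi$ is a nonzero polynomial in $\xi$. So $\rho(\phi)\ge2^{-d}\pr(Z>0)=\Omega(\eta)$, which is impossible for small $\delta$. This completes Step 1.

\mn\emph{Step 2: a reference set.}
Fix $b$ and $\cT$ as in Step 1. For a $2d$-set $B$ disjoint from $b$, let $\cT'=\{T\sm B:T\in\cT\}$. If $B$ is uniform, then $\pr(A\sub B)\le(4d/n)^{|A|}\le(4dp)^{|A|}$ for each $A$, whence $\E w(\cT')\le(1+4d)^dw(\cT)$. So we may fix $B$ with $w(\cT')=O(\eta)$.

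We next find integers $h(J)$, for $J\sub B$ with $|J|\le d$, such that $h(\emptyset)=1$ and
\begin{equation}\label{hdef}
\sum_{v\in B\sm I}h(I\cup\{v\})=(|I|+1)h(I)\qquad(I\sub B,\ |I|<d).
\end{equation}
Suppose $h$ has been defined on sets of size less than $j$, where $1\le j\le d$. Iterating \eqref{hdef} shows that for $|T|=i<j$,
\[
\sum\{jh(I):I\supseteq T,\ |I|=j-1\}=j\tbinom{j-1}ih(T)=(j-i)\tbinom jih(T).
\]
This is divisible by $j-i$, so Theorem~\ref{TGJW}(a), with $(k,t)=(j,j-1)$, provides the values on $j$-sets.

\mn\emph{Step 3: proof of \eqref{reduce}.}
For a $d$-set $S$ disjoint from $B\cup b$, define $\Delta_S$ on the $d$-subsets of $S\cup B$ by
\[
\Delta_S(T\cup J)=(-1)^{|J|}h(J)\qquad(T\sub S,\ J\sub B).
\]
Consider a $(d-1)$-set $T\cup I$ with $T\sub S$, $I\sub B$ and $|I|=i$. The sum of $\Delta_S$ over its extensions by a vertex of $S$ is $(-1)^i(i+1)h(I)$. By \eqref{hdef}, the sum over its extensions by a vertex of $B$ is the negative of this. So by Theorem~\ref{TGJW}(b), $\Delta_S$ is an integer combination of functions $O_{a,a'}$ with $a,a'\sub S\cup B$. Moreover,
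\[
O_{a,a'}=\sum_{J\sub[d]}(-1)^{d-|J|}O_{[a,a']_J,\,b},
\]
as one sees by expanding the formal product $\prod_j((a_j-b_j)-(a'_j-b_j))$. Thus if $\langle f,\Delta_S\rangle\ne0$, then $S\cup B$ contains a member of $Y_b$, and so $S\in\langle\cT'\rangle$.

For $|T|<d$ let
\[
g(T)=\sum\{(-1)^{|J|}h(J)f(T\cup J):J\sub B,\ |J|=d-|T|\}
\]
if $T\cap B=\emptyset$, and $g(T)=0$ otherwise. For each $d$-set $S$ let $f_1(S)=f(S)+\sum_{T\subsetneq S}g(T)$, and put $\phi_1=\sum_Sf_1(S)x^S$. By \eqref{homog}, $\phi-\phi_1\in\cP_{d-1}(\F)$. On the other hand, $f_1(S)=\langle f,\Delta_S\rangle$ when $S$ is disjoint from $B\cup b$. So $\phi_1$ is carried by $\cT'$ together with the $3d$ singletons from $B\cup b$. This family has weight at most $O(\eta)+3d\delta$, and we have \eqref{reduce}.
\end{proof}

Lemma~\ref{Lcar} is only qualitative. We now apply it in links to get an estimate that is asymptotically correct for the $s$-sets of a carrier, which is what the sharp threshold requires.

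\begin{lem}\label{Lstruct}
For any $\eps\in(0,1)$ there is a $c=c(s,\eps)\in(0,1)$ with the following property. If $p<c$, then for any field $\F$, each $\phi\in\cP(\F)$ has a carrier $\cT$ with
\begin{equation}\label{struct}
\rho(\phi)\ge\beta(\cT):=(1-\eps)k_sq+c\sum_{t<s}k_tp^t,
\end{equation}
where $k_t$ is the number of $t$-sets in $\cT$.
\end{lem}

\begin{proof}
Set $\lambda_s=1$. For $t=s-1,\dots,0$ in turn, choose $\lambda_t>0$ with
\begin{equation}\label{lambdas}
2^s\lambda_t/\lambda_{t+1}\le\min\{\eps,\delta_{t+1}/2,\dots,\delta_{s-1}/2\},
\end{equation}
and then let $\delta_t$ be the constant of Lemma~\ref{Lcar} for degree $s-t$ and weight $\lambda_t(s+1)^{-s}$. Note that $\lambda_0<\dots<\lambda_s$. Put $c=\min_t\delta_t/(2s^s)$.

Among the carriers of $\phi$, let $\cT$ be one that minimizes
\[
\sum_{T\in\cT}\lambda_{|T|}\,p^{|T|} .
\]
Then $\cT$ is an antichain. Fix a representation $\phi=\sum f(A)x^A$ in which $A$ runs over the sets of $\langle\cT\rangle$ of size at most $s$. For $T\in\cT$ of size $t$, let
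\[
\phi_T=\sum_{A\supseteq T}f(A)x^{A\sm T},
\]
regarded as a function of degree at most $s-t$ on $\binom{V\sm T}{r-t}$. Minimality has two consequences.

First, $\phi_T$ is often nonzero:
\begin{equation}\label{linkbig}
\rho(\phi_T)=1\ \text{ if $t=s$},\qquad\rho(\phi_T)\ge\delta_t\ \text{ if $t<s$}.
\end{equation}
For $t=s$ this says that $f(T)\ne0$, which holds since otherwise $T$ could be deleted from $\cT$. Now suppose $t<s$ and $\rho(\phi_T)<\delta_t$. The ratio $(r-t)/(n-t)$ lies between $p/(s+1)$ and $p$, so Lemma~\ref{Lcar} gives a carrier $\cT'$ of $\phi_T$ with $\sum_{T'\in\cT'}p^{|T'|}<\lambda_t$. But $\phi-x^T\phi_T$ is carried by $\cT\sm\{T\}$. So replacing $T$ by the sets $T\cup T'$, for $T'\in\cT'$, produces a cheaper carrier of $\phi$, a contradiction.

Second, the members of $\cT$ rarely occur together. For any set $A$ of size $a<s$, replacing the members of $\cT$ that properly contain $A$ by $A$ itself gives a carrier of $\phi$. Therefore
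\[
\sum\{p^{|T'|-a}:A\subsetneq T'\in\cT\}\le\lambda_a/\lambda_{a+1}.
\]
Classifying the other members $T'$ of $\cT$ by $A=T'\cap T$, and recalling that $\cT$ is an antichain, we find that
\begin{equation}\label{alone}
\pr(\text{$E$ contains a member of $\cT\sm\{T\}$}\mid E\supseteq T)\le\sum_{A\subsetneq T}\lambda_{|A|}/\lambda_{|A|+1}.
\end{equation}
By \eqref{lambdas} this is at most $\eps$ if $t=s$, and at most $\delta_t/2$ if $t<s$.

If $T$ is the only member of $\cT$ contained in $E$, then $\phi(E)=\phi_T(E\sm T)$. These events are disjoint for different $T$'s. Also $\pr(E\supseteq T)$ is $q$ if $t=s$, and is always at least $(p/s)^t$. So \eqref{linkbig} and \eqref{alone} give \eqref{struct}.
\end{proof}

\section{Proof of Lemma~\ref{Llight}}\label{SLight}

Let $\eps=1/(10s)$, and let $c$ be as in Lemma~\ref{Lstruct}. We prove Lemma~\ref{Llight} with the constant $(c/3)^s$. If $p\ge c$, then by Proposition~\ref{Pdist} every nonzero $\phi\in\cP(\F)$ has
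\[
\rho(\phi)\ge(r)_s(n-r)_s/(n)_{2s}\ge(c/3)^s .
\]
So we may assume $p<c$, and will show that w.h.p.\ no $\cN_\tau(\F)$ contains a nonzero $\phi$ with $\rho(\phi)<c$.

By Lemma~\ref{Lstruct}, such a $\phi$ has a carrier $\cT$ satisfying \eqref{struct}, with $\cT\ne\emptyset$ and $\emptyset\notin\cT$. Call $\cT$ \emph{tiny} if $K\le3\log N$ and $\cT$ consists of at most $\sqrt n$ sets, all of size $s$.

\subsection*{Carriers that are not tiny}
By \eqref{m0} we may work with $\cN_{m_0}$. Given $\cT$, the number of sets of size at most $s$ in $\langle\cT\rangle$ is at most $\sum_{T\in\cT}n^{s-|T|}$. Apply Proposition~\ref{Psub}(b) with $\alpha=\eps$ and $\beta=\beta(\cT)$. The probability that, for some $\F$, $\cT$ carries a $\phi\in\cN_{m_0}(\F)$ satisfying \eqref{struct} is at most $\prod_{T\in\cT}z_{|T|}$, where
\[
z_s=(R/\eps)\exp[-(1-\eps)^2m_0q],\qquad
z_t=(R/\eps)^{n^{s-t}}\exp[-(1-\eps)c\,m_0p^t]\quad(1\le t<s).
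\]

By \eqref{m0} we have $R\le2^sm_0q$ and $m_0q\to\infty$, so $z_s\le\exp[-(1-2\eps)m_0q]$. Thus $\zeta:=Nz_s$ satisfies
\begin{equation}\label{zeta}
\zeta\le N^{2\eps+o(1)}\le n^{1/4},\qquad\text{and}\qquad\zeta=o(1)\ \text{ if }K>3\log N .
\end{equation}
For $1\le t<s$ we have $m_0p^t=\Omega(n^{s-t}\,m_0r/N)$, while
\[
m_0r/N\ge r\max\{1,\log N/(2r^s)\}\gg\log r .
\]
Since $\log(R/\eps)=O(\log r)$, it follows that $z_t\le e^{-n}$. So the sum, $\zeta'$, of $z_{|T|}$ over all sets $T$ with $1\le|T|<s$ is at most $n^se^{-n}$.

The total contribution of the $\cT$'s having a member of size less than $s$ is therefore at most $\zeta'e^{\zeta+\zeta'}=o(1)$. The $\cT$'s consisting of $k$ sets of size $s$ contribute at most $\zeta^k/k!$. By \eqref{zeta}, the sum of these terms over $k>\sqrt n$ is $o(1)$, and so is the sum over all $k\ge1$ if $K>3\log N$. This disposes of all $\cT$'s that are not tiny.

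\subsection*{Tiny carriers}
Now $K\le3\log N$, so $p=O(\log n/n)$, and by \eqref{window} we may assume $m_-\le\tc\le m_+$. If a nonzero $\phi\in\cN_\tau(\F)$ has a tiny carrier, then $\phi=\sum_{S\in X}f(S)x^S$, where $X$ is a family of $k\in[1,\sqrt n]$ $s$-sets and each $f(S)$ is nonzero. So none of $E_1,\dots,E_\tau$ contains exactly one member of $X$. But some $E_i$ with $i\le\tc$ contains a member of $X$, and this $E_i$ must then contain at least two.

By \eqref{onetwo}, the probability that there are such $X$ and $i$ is at most
\[
\sum_{k\le\sqrt n}\tbinom Nk\,m_+k^2qp\,\exp[-(m_--1)kq(1-kp)] .
\]
Here $(m_--1)q(1-kp)\ge\log N-\omega-1$, since $kp\log N=o(1)$. So the sum is at most
\[
2p\log N\sum_{k\ge1}\frac{k^2e^{(\omega+1)k}}{k!}\le2p\log N\cdot\exp[4e^{\omega+1}]=p\log^{O(1)}n=o(1).
\]
This completes the proof of Lemma~\ref{Llight}.\qed

\section{Proof of Lemma~\ref{Lrat}}\label{SRat}

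Here $r\to\infty$. We will need to know that the rows of $M(G_N)$ have no short dependencies. This is proved in Section~\ref{SInd}.

\begin{lem}\label{Lind}
There is an $\eps=\eps(s)>0$ such that if $r\to\infty$, then w.h.p.\ every set of at most $\eps N$ rows of $M(G_N)$ is linearly independent over $\F_2$, and hence over $\Q$.
\end{lem}

With $\eps$ as in Lemma~\ref{Lind}, we show that for each fixed $\delta>0$,
\begin{align}
\pr\big(\exists\,\phi\in\cN_N(\Q):c\le\rho(\phi)\le1-\delta\big)&=o(1),\label{mid}\\
\pr\big(\exists\,\phi\in\cN_N(\Q):\rho(\phi)>1-\delta\big)&\le\delta/\eps+o(1).\label{top}
\end{align}
Since $\delta$ is arbitrary, these give Lemma~\ref{Lrat}.

\begin{proof}[Proof of \eqref{mid}]
Let $\eta>0$ be a small constant and $\gamma=\eta/s!$. Write $\phi=\sum_{|S|=s}f(S)x^S$. We claim that, for large $n$,
\begin{equation}\label{fewoct}
\text{if $\rho(\phi)\le1-\delta$, then $\partial f$ is nonzero on at most a $\gamma$-fraction of all octahedra of order $s$.}
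\end{equation}
Suppose the fraction is larger. Fix a large $j$ and disjoint $s$-subsets $I_1,\dots,I_j$ of $[r]$, as we may since $r\to\infty$. In the random pairing, the octahedra $(u_{I_i},v_{I_i})$ are within total variation distance $o(1)$ of $j$ independent uniform octahedra. So by Chebyshev's inequality, with probability at least $1-4/(\gamma j)-o(1)$, $\partial f$ is nonzero on at least $\gamma j/2$ of them. By \eqref{coef} and Theorem~\ref{TLO},
\[
1-\rho(\phi)\le4/(\gamma j)+O\big((\gamma j)^{-1/(s2^{s+1})}\big)+o(1).
\]
This is less than $\delta$ for large $j$, which proves \eqref{fewoct}.

Thus for $\phi$ as in \eqref{mid} there are an $s$-tuple $b$ and a family $Y$ of at most $\gamma(n)_s=\eta N$ $s$-sets such that $\partial f(a,b)=0$ whenever $a$ orders an $s$-set that is disjoint from $b$ and not in $Y$. Given $b$ and $Y$, these equations define a subspace. Its members are determined by their values on $Y$ and on the $s$-sets meeting $b$, so its dimension is at most $2\eta N$. By Proposition~\ref{Psub}(a) with $\alpha=1/2$, the probability in \eqref{mid} is at most
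\[
n^s(e/\eta)^{\eta N}\,2^{2\eta N}e^{-cN/2},
\]
which is $o(1)$ if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of \eqref{top}]
This is the argument of \cite[Lemma 2.1]{FKS}. For $i\in[N]$ let $\mathcal D_i$ be the event that the $i$th row of $M(G_N)$ is a rational combination of the others, and some $\phi\in\cP(\Q)$ with $\rho(\phi)>1-\delta$ vanishes on every $E_j$ with $j\in[N]\sm\{i\}$. We may choose this $\phi$ as a function of these $E_j$'s. Then $\mathcal D_i$ forces $\phi(E_i)=0$, so $\pr(\mathcal D_i)\le\delta$.

If the event in \eqref{top} holds, then the square matrix $M(G_N)$ is singular, so its rows satisfy a nontrivial relation. Under the conclusion of Lemma~\ref{Lind} this relation involves more than $\eps N$ rows, and $\mathcal D_i$ holds for each of them. Markov's inequality now gives \eqref{top}.
\end{proof}

\section{Proof of Lemma~\ref{Lind}}\label{SInd}

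In this section all linear algebra is over $\F_2$, sets are identified with their indicator vectors, and implied constants depend only on $s$. Put $L=20s2^s$ and $\nu=\lfloor n/s\rfloor$, and fix disjoint $\nu$-subsets $V_1,\dots,V_s$ of $V$. A random subset of $V_j$ is \emph{regular} if it is uniform among the subsets of some given size in $[2L,3\nu/4]$.

\mn\emph{Preview.}
On the columns indexed by $V_1\times\cdots\times V_s$, the row of $E$ is the tensor product of the sets $E\cap V_j$. We need the probability that $k$ such products sum to zero to be small enough for a union bound over $\binom Nk$ sets of rows. To show this, we reveal everything except a few vertices of each edge, and check that the sum nearly determines those vertices.

\begin{lem}\label{Ltensor}
Let $0\le j<s$, and let $y^1,\dots,y^j$ be independent regular subsets of $V_1,\dots,V_j$. If $\theta>0$ and $W$ is a subspace of $\F_2^{V_1\times\cdots\times V_j}$ of dimension at most $\theta\nu^j$, then
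\[
\pr(y^1\otimes\cdots\otimes y^j\in W)=O(\theta^{L/2^j}).
\]
\end{lem}

\begin{proof}
We first show that for a regular $y\sub V_j$ and a subspace $U$ of dimension at most $\theta\nu$,
\begin{equation}\label{onefactor}
\pr(y\in U)=O(\theta^L).
\end{equation}
We may assume $1/\nu\le\theta\le1/8$. The members of $U$ are determined by their restrictions to some set $I$ of at most $\theta\nu$ coordinates. If $|y\sm I|<L$, then in a random ordering of $y$ at least $L$ of the first $2L$ elements lie in $I$. This has probability at most $\binom{2L}L\theta^L$. Otherwise, given $y\cap I$, the set $y\sm I$ is uniform among the subsets of $V_j\sm I$ of some size in $[L,3\nu/4]$. There are $\Omega(\nu^L)$ of these, and at most one of them puts $y$ in $U$. This gives \eqref{onefactor}.

For the lemma we may assume $\theta<1$. The case $j=0$ is trivial, since the empty product is $1$ and $W=0$. For $j\ge1$ and $u\in\F_2^{V_1\times\cdots\times V_{j-1}}$, let $W_u=\{y:u\otimes y\in W\}$, and call $u$ \emph{heavy} if $\dim W_u>\sqrt\theta\,\nu$. For linearly independent $u$'s, the sum of the subspaces $u\otimes W_u$ of $W$ is direct. So the heavy vectors span a space of dimension at most $\sqrt\theta\,\nu^{j-1}$. By induction, $u=y^1\otimes\cdots\otimes y^{j-1}$ is heavy with probability $O(\theta^{L/2^j})$. If it is not heavy, then \eqref{onefactor} gives $\pr(y^j\in W_u)=O(\theta^{L/2})$.
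\end{proof}

\begin{lem}\label{Lsum}
There is an $\eps=\eps(s)\in(0,1/6)$ with the following property. Let $1\le k'\le k\le\eps N$, and let $y_i^j\sub V_j$ ($i\in[k']$, $j\in[s]$) be independent and regular. Then for any $z$,
\[
\pr\Big(\sum_{i\le k'}y_i^1\otimes\cdots\otimes y_i^s=z\Big)\le(k/N)^{4k'} .
\]
\end{lem}

\begin{proof}
Let $Q=\lfloor(N/k)^{1/(4s)}\rfloor\le n^{1/4}$. By taking $\eps$ small we may assume that $Q$ exceeds any given constant. Since $kQ^4\le N=O(\nu^s)$, we may in particular assume $kQ^3\le\nu^s$.

Write $u_i=y_i^1\otimes\cdots\otimes y_i^{s-1}$. Generate $y_i^s$ as $y_i'\cup y_i''$, where we first choose a uniform $Q$-subset $D_i$ of $V_s$, and then, independently, a uniform $(|y_i^s|-L)$-subset $y_i'$ of $V_s\sm D_i$ and a uniform $L$-subset $y_i''$ of $D_i$. For $v\in V_s$ set
\[
W_{i,v}=\operatorname{span}\{u_{i'}:i'<i,\ v\in D_{i'}\},\qquad\text{and let}\qquad Z_i=\{v\in V_s:u_i\in W_{i,v}\}.
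\]

Condition on all the $u_i$, $D_i$ and $y_i'$. The equation in the lemma then prescribes the sum $\sum\{u_i:v\in y_i''\}$ for each $v\in V_s$. Suppose the sets $y''_{i'}$ with $i'>i$ are known, and let $v\in D_i\sm Z_i$. Reducing the prescribed sum modulo $W_{i,v}$ removes the terms with $i'<i$ but not $u_i$, so it tells us whether $v\in y_i''$. Thus there are at most $2^{|D_i\cap Z_i|}$ possibilities for $y_i''$. Working downwards from $i=k'$, we find that the conditional probability of the equation is at most $\prod_i\kappa_i$, where
\[
\kappa_i=\min\big\{1,\,2^{|D_i\cap Z_i|}\big/\tbinom QL\big\}.
\]

Note that $\kappa_i$ is determined by the pairs $(u_{i'},D_{i'})$ with $i'\le i$. We bound its expectation given those with $i'<i$. We have $\sum_v\dim W_{i,v}\le kQ\le\nu^s/Q^2$. So the vectors that lie in more than $\nu/Q$ of the spaces $W_{i,v}$ span a space of dimension at most $\nu^{s-1}/Q$. By Lemma~\ref{Ltensor}, $|Z_i|>\nu/Q$ with conditional probability $O(Q^{-L/2^s})$. If instead $|Z_i|\le\nu/Q$, then, averaging over $D_i$,
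\[
\E\,2^{|D_i\cap Z_i|}=\sum_{A\sub Z_i}\pr(A\sub D_i)\le(1+Q/\nu)^{|Z_i|}\le e .
\]
The conditional expectation of $\kappa_i$ is therefore $O(Q^{-L/2^s})=O(Q^{-20s})=O((k/N)^5)$. For small $\eps$ this is at most $(k/N)^4$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lind}]
Let $\eps$ be as in Lemma~\ref{Lsum}. For $k\le\eps N$ let $\mathcal S_k$ be the event that the rows of $M(G_k)$ sum to zero. Call an edge $E$ \emph{balanced} if $2L\le|E\cap V_j|\le3\nu/4$ for each $j$. Since $r\to\infty$ and $r\le n/2$, Chebyshev's inequality shows that a uniform edge is balanced with probability $1-o(1)$.

The event $\mathcal S_k$ is invariant under permutations of $V$. So each $E_i$ is still uniform given $\mathcal S_k$ (if this event is possible at all), and Markov's inequality gives
\[
\pr(\mathcal S_k)\le2\,\pr\big(\mathcal S_k\text{ holds and at least $k'$ of $E_1,\dots,E_k$ are balanced}\big),
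\]
where $k'=\lceil k/2\rceil$. To bound the right side, condition on all the numbers $|E_i\cap V_j|$, select $k'$ balanced edges, and condition further on the other edges. The intersections of the selected edges with the $V_j$'s are then independent and regular. Looking only at the columns indexed by $V_1\times\cdots\times V_s$, Lemma~\ref{Lsum} gives $\pr(\mathcal S_k)\le2(k/N)^{2k}$.

The probability that Lemma~\ref{Lind} fails is thus at most
\[
\sum_{1\le k\le\eps N}\tbinom Nk\pr(\mathcal S_k)\le2\sum_{1\le k\le\eps N}(ek/N)^k=o(1).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{Lall}}\label{SAll}

We first show that for growing $r$ the spaces $\cN_N(\F)$ are all small. The proof uses a leading monomial argument of the kind in \cite{NW}.

\begin{lem}\label{Ldim}
If $r\to\infty$ and $\eta\in(0,1)$ is fixed, then w.h.p.\ $\dim\cN_N(\F)\le\eta N$ for every field $\F$.
\end{lem}

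\begin{proof}
Let $\Phi$ be a subspace of $\cP(\F)$ of dimension greater than $\eta N$, and let $\cZ\sub\cK$ be its set of common zeros. We claim that
\begin{equation}\label{footprint}
|\cZ|\le e^{-\Omega(r)}\tbinom nr .
\end{equation}

Order the subsets of $V$ by size and then lexicographically. By elimination, $\Phi$ has a basis represented by multilinear polynomials of degree at most $s$ with distinct leading monomials. The family $Y$ of those leading monomials that have degree $s$ has size at least $\eta N/2$. Suppose $S\in Y$ is the leading monomial of $P$, and $A\supseteq S$. Since $x^{A\sm S}P$ vanishes on $\cZ$, the restriction of $x^A$ to $\cZ$ is a combination of functions $x^{A'}$ with $A'$ preceding $A$. The $x^A$ with $|A|\le r$ span all functions on $\cZ$, so
\[
|\cZ|\le|\{A:|A|\le r,\ A\notin\langle Y\rangle\}| .
\]

Reveal a uniform $i$-set in random order, and consider its first $\lfloor\eta i/(4s^2)\rfloor$ blocks of $s$ vertices. Before each block, the vertices already revealed meet at most $\eta N/4$ $s$-sets, so the block lies in $Y$ with conditional probability at least $\eta/4$. Thus for $r/2\le i\le r$, at most $e^{-\Omega(r)}\binom ni$ of the $i$-sets lie outside $\langle Y\rangle$. Since $r\le n/2$, we also have $\binom ni\le\binom nr$ for all $i\le r$, and $\binom ni\le e^{-\Omega(r)}\binom nr$ for $i<r/2$. Summing over $i$ gives \eqref{footprint}.

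Now fix $\F$. If $\dim\cN_N(\F)>\eta N$, then there are at least $\eta N$ indices $i\le N$ for which $\cN_{i-1}(\F)$ has dimension greater than $\eta N$ and $E_i$ is one of its common zeros. By \eqref{footprint}, this has probability at most $2^Ne^{-\Omega(rN)}$. By \eqref{minors}, $\dim\cN_N(\F_\ell)=\dim\cN_N(\Q)$ when $\ell>R^N$. So we need only a union bound over $R^N=e^{O(N\log r)}$ fields, which we can afford since $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lall}]
We may assume $c,\eps<1$. Let $D=N$ in the first case of the lemma and $D=c\eps N/10$ in the second, and put $m'=\lceil4D/c\rceil$. Then $N+2m'\le m$. Condition on $G_N$. By Lemma~\ref{Ldim} we may assume that $\dim\cN_N(\F)\le D$ for every $\F$. Call $\F$ \emph{bad at time $i$} if $\cN_i(\F)$ contains a $\phi$ with $\rho(\phi)\ge c$. By Proposition~\ref{Psub}(a) with $\alpha=1/2$, for any $\F$ and $i\ge N$,
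\begin{equation}\label{finish}
\pr(\F\text{ is bad at time }i+m'\mid G_i)\le2^De^{-cm'/2}\le e^{-D}.
\end{equation}
In particular w.h.p.\ $\Q$ is not bad at time $i=N+m'$. Condition on such a $G_i$.

Let $\hat M_i$ be the matrix with rows $\hat E_1,\dots,\hat E_i$, and let $\Delta$ be a nonzero minor of $\hat M_i$ of maximum order. This order is at most $N$, so by \eqref{minors}, $\Delta$ has at most $N\log_2R$ prime divisors. If $\ell\nmid\Delta$, then $\hat M_i$ has the same rank over $\F_\ell$ as over $\Q$, so its kernel over $\F_\ell$ is the reduction of its integer kernel. Thus each $\phi\in\cN_i(\F_\ell)$ is the reduction of an integer-valued $\tilde\phi\in\cN_i(\Q)$, and $\rho(\phi)\le\rho(\tilde\phi)<c$.

So the only fields that can be bad at time $i$ are the $\F_\ell$ with $\ell\mid\Delta$. By \eqref{finish}, the probability that one of these is still bad at time $i+m'$ is at most $N\log_2R\cdot e^{-D}=o(1)$.
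\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} E. Aigner-Horev and Y. Person, On sparse random combinatorial matrices, \emph{Discrete Math.} \textbf{345} (2022).

\bibitem{ABSS} P. Amireddy, A. R. Behera, S. Srinivasan and M. Sudan, A near-optimal polynomial distance lemma over Boolean slices, \emph{Proc. ICALP} 2025.

\bibitem{BV} P. Baldi and R. Vershynin, Polynomial threshold functions, hyperplane arrangements, and random tensors, \emph{SIAM J. Math. Data Sci.} \textbf{1} (2019).

\bibitem{CFP} C. Cooper, A. Frieze and W. Pegden, On the rank of a random binary matrix, arXiv:1806.04988.

\bibitem{DHK} B. DeMarco, A. Hamm and J. Kahn, On the triangle space of a random graph, \emph{J. Comb.} \textbf{4} (2013).

\bibitem{DFH} I. Dinur, Y. Filmus and P. Harsha, Analyzing Boolean functions on the biased hypercube via higher-dimensional agreement tests, \emph{Proc. SODA} 2019.

\bibitem{DK} Q. Dubroff and J. Kahn, On the $H$-space of a random graph, arXiv preprint, 2024.

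\bibitem{FKS} A. Ferber, M. Kwan and L. Sauermann, Singularity of sparse random matrices: simple proofs, \emph{Combin. Probab. Comput.} \textbf{31} (2022); arXiv:2011.01291.

\bibitem{Got} D. H. Gottlieb, A certain class of incidence matrices, \emph{Proc. Amer. Math. Soc.} \textbf{17} (1966).

\bibitem{GLL} R. L. Graham, S.-Y. R. Li and W.-C. W. Li, On the structure of $t$-designs, \emph{SIAM J. Algebraic Discrete Methods} \textbf{1} (1980).

\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} \textbf{15} (1973).

\bibitem{GPS} C. Grosu, Y. Person and T. Szab\'o, On the rank of higher inclusion matrices, \emph{J. London Math. Soc.} \textbf{90} (2014); arXiv:1306.2197.

\bibitem{HKP} C. Hoffman, M. Kahle and E. Paquette, The threshold for integer homology in random $d$-complexes, \emph{Discrete Comput. Geom.} \textbf{57} (2017).

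\bibitem{Kar} D. R. Karger, Random sampling and greedy sparsification for matroid optimization problems, \emph{Math. Programming} \textbf{82} (1998).

\bibitem{LM} N. Linial and R. Meshulam, Homological connectivity of random $2$-complexes, \emph{Combinatorica} \textbf{26} (2006).

\bibitem{LP} T. \L uczak and Y. Peled, Integral homology of random simplicial complexes, \emph{Discrete Comput. Geom.} \textbf{59} (2018).

\bibitem{Luh} K. Luh, Linear independence of random Boolean tensor powers at the dimension threshold, arXiv:2609.23858.

\bibitem{MNV} R. Meka, O. Nguyen and V. Vu, Anti-concentration for polynomials of independent random variables, arXiv:1507.00829.

\bibitem{NP} A. Newman and E. Paquette, The integer homology threshold in $Y_d(n,p)$, arXiv:1808.10647.

\bibitem{Ngu} H. H. Nguyen, On the singularity of random combinatorial matrices, \emph{SIAM J. Discrete Math.} \textbf{27} (2013).

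\bibitem{NW} Z. Nie and A. Y. Wang, Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry, \emph{J. Combin. Theory Ser. A} \textbf{134} (2015).

\bibitem{RV} A. Razborov and E. Viola, Real advantage, \emph{ACM Trans. Comput. Theory} \textbf{5} (2013).

\bibitem{VW} M. Vojnovi\'c and Y. Wang, On maximum likelihood estimation in the $\beta$-model for random hypergraphs, arXiv:2610.34443.

\bibitem{W73} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, \emph{Utilitas Math.} \textbf{4} (1973).

\bibitem{W90} R. M. Wilson, A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets, \emph{European J. Combin.} \textbf{11} (1990).

\end{thebibliography}

\end{document}
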